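\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lrg}{{\operatorname{lrg}}}
\newcommand{\med}{{\operatorname{med}}}
\newcommand{\sml}{{\operatorname{sml}}}
\newcommand{\Var}{\operatorname{Var}}
\renewcommand{\hat}[1]{\widehat{#1}}

\begin{document}

\title{An inverse theorem for the Gowers-Host-Kra seminorms of large order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eisner and Tao showed that a function bounded by $1$ whose $U^k$ seminorm is close enough to $1$, in terms of $k$, is close to a polynomial phase. We prove an inverse theorem that is uniform in $k$ and needs no near-extremality. If the system is totally ergodic, $|f|\le 1$ and $\|f\|_{U^k}^{2^k}\geq\delta$ for an arbitrary $\delta>0$, then $f$ is within $O_\delta(k^{-1/2})$ in $L^2$ of a function $e(P+\psi)$. Here $P$ is a polynomial and $\psi$ is a real trigonometric polynomial with $O_\delta(1)$ frequencies. No other nilsequences occur. The term $\psi$ can be dropped when $\delta>1/2$, and this threshold is sharp. For fixed $f$, the sequence $\|f\|_{U^k}^{2^k}$ always converges, and its limit is either $0$ or a Gaussian orthant probability determined by the frequencies of $\psi$. The largest limits are $1$, $1/2$ and $1/3$.
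\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Gowers-Host-Kra seminorms}

This paper describes the bounded functions that have a large Gowers-Host-Kra seminorm of high order. We start with the definitions.

Throughout, $X=(X,\mu,T)$ is an invertible measure-preserving system on a standard probability space. We assume that it is \emph{totally ergodic}: $T^h$ is ergodic for all $h\neq0$. We write $T^hf:=f\circ T^h$ and $e(x):=e^{2\pi ix}$, and denote the $L^2(X)$ norm by $\|\cdot\|$. The multiplicative and additive derivatives are
$$\Delta_hf:=(T^hf)\overline f,\qquad \partial_h\phi:=T^h\phi-\phi .$$
The seminorms of Host and Kra \cite{hk}, modelled on the norms of Gowers \cite{gowers}, are given by $\|f\|_{U^k}^{2^k}=\Lambda_k(f)$, where
$$\Lambda_1(f):=\Big|\int_X f\,d\mu\Big|^2,\qquad \Lambda_{k+1}(f):=\lim_{N\to\infty}\frac1N\sum_{h=1}^N\Lambda_k(\Delta_hf).$$
So $\Lambda_k(f)$ is the average of $\Delta_{h_1}\cdots\Delta_{h_k}f$. It measures how well $f$ does in the basic test for being a polynomial phase. A \emph{polynomial of degree $\le k-1$} is a measurable $P:X\to\R/\Z$ with $\partial_{h_1}\cdots\partial_{h_k}P=0$ for all $h_1,\dots,h_k$.

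The Kronecker factor of $X$ is a rotation by some $\alpha$ on a compact abelian group $Z$. By total ergodicity $Z$ is connected, so its dual $\hat Z$ is torsion-free. We view each $\xi\in\hat Z$ as a map $X\to\R/\Z$. Every $\phi\in L^2(X)$ can be written as $\sum_\xi\hat\phi(\xi)e(\xi)+\phi^\perp$, with $\phi^\perp$ orthogonal to the Kronecker factor. By a \emph{trigonometric polynomial} we mean a real-valued finite sum $\psi=\sum_{\xi\neq0}\hat\psi(\xi)e(\xi)$. Its \emph{frequencies} are the $\xi$ with $\hat\psi(\xi)\neq0$.

\subsection{Large values, uniformly in the order}

Let $|f|\le1$. For fixed $k$, two regimes are understood. If $\Lambda_k(f)$ is close enough to $1$ in terms of $k$, then $f$ is close to a polynomial phase, by a theorem of Eisner and Tao \cite{et}. If $\Lambda_k(f)$ is only bounded below, then $f$ correlates with a function on a $(k-1)$-step nilsystem \cite{hk}; see \cite{gtz,lss} for the analogue on intervals. In both regimes the constants deteriorate with $k$. Eisner and Tao found the threshold between polynomial phases and other nilsequences for $k=3$, and asked what happens in higher step. Later work on near-extremisers, such as \cite{neuman,kr,bao}, also keeps the order fixed.

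The closest published result that is uniform in $k$ concerns $\pm1$-valued functions on $\mathbb F_2^n$. Bhattacharyya, Kopparty, Schoenebeck, Sudan and Zuckerman \cite{bkssz}, sharpening \cite{akklr}, found an absolute $c>0$ such that $\Lambda_k(f)\geq1-c$ forces $f$ to be close to a polynomial phase. Our main theorem replaces $1-c$ by an arbitrary positive constant, in the setting of \cite{et}.

\begin{theorem}[Inverse theorem for large order]\label{main}
Let $0<\delta\le 1$ and $k\geq2$. Let $X$ be totally ergodic, and let $|f|\le1$ satisfy $\Lambda_k(f)\geq\delta$. Then there are a polynomial $P$ of degree $\le k-1$ and a trigonometric polynomial $\psi$ with $O_\delta(1)$ frequencies such that
$$\|f-e(P+\psi)\|=O_\delta(k^{-1/2}).$$
\end{theorem}

The conclusion is closeness rather than correlation. The only departure from a polynomial phase lives on a torus of bounded dimension in the Kronecker factor. That departure does occur.

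\begin{example}\label{cosine}
Let $X$ be an irrational rotation of $\R/\Z$, and let $f(x)=e(A\cos2\pi x)$ with $A\neq0$. Taking $k$ derivatives multiplies the amplitude $A$ by $\prod_i|2\sin\pi h_i\alpha|$. Since $\int_0^1\log|2\sin\pi y|\,dy=0$, the logarithm of this product is a random walk without drift. So the derivative is nearly $1$ half of the time, and oscillates rapidly the other half. Hence $\Lambda_k(f)\to1/2$; see Section \ref{limit-sec}. The same holds for $A=k$, in which case the correlation of $f$ with every polynomial phase tends to zero.
\end{example}

This example marks the exact point at which the theorem of Eisner and Tao stops being uniform in $k$.

\begin{theorem}[Sharp threshold]\label{half}
If $\delta>1/2$, one can take $\psi=0$ in Theorem \ref{main}. This fails for every $\delta<1/2$.
\end{theorem}

\subsection{The limit of the seminorms}

Let $(W_\xi)_{\xi\in\hat Z\setminus\{0\}}$ be centred jointly Gaussian variables with the following covariances. If $b\xi=\pm a\xi'$ for coprime positive integers $a,b$, then $\E W_\xi W_{\xi'}=1/(ab)$. If there is no such relation, the covariance is zero.

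\begin{theorem}[Limit formula]\label{limit}
Let $X$ be totally ergodic and $|f|\le1$. Then $\lim_{k\to\infty}\Lambda_k(f)$ exists. It is positive if and only if $f=e(P+\psi)$ for a polynomial $P$ and a trigonometric polynomial $\psi$. In that case
$$\lim_{k\to\infty}\Lambda_k(f)=\mathbb P\big(W_\xi<0\text{ for every frequency }\xi\text{ of }\psi\big).$$
\end{theorem}

The limit does not depend on the sizes of the coefficients of $\psi$. It is $1$ when $\psi=0$, and $1/2$ when $\psi$ has one pair $\pm\xi$ of frequencies. Otherwise it is at most $\frac14+\frac1{2\pi}\arcsin\frac12=\frac13$, which is attained by the frequencies $\pm\xi,\pm2\xi$.

\begin{remark}
Every connected second countable compact abelian group has a totally ergodic rotation, and its seminorms are the Gowers norms of the group. So all three theorems apply to such groups, with $P$ affine. We do not treat systems with rational spectrum, cyclic groups or intervals, and we do not track the dependence on $\delta$. We also do not determine the threshold for any single $k\geq4$.
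\end{remark}

The proof does not induct on $k$. We attach to each unimodular function a subadditive \emph{energy}. Proposition \ref{barrier} shows that $\Lambda_k$ is small when the energy is large but bounded. Now move $f$ along a one-parameter group of translations of a nilmanifold. The energy of the resulting derivative of $f$ starts at zero and varies continuously. Positive definiteness keeps $\Lambda_{k-1}$ of the derivative large on average at every scale, so the energy can never become large.

Most of the work lies in Proposition \ref{barrier}. Under random differentiation, the logarithms of the Fourier coefficients of a phase perform correlated random walks. This resembles Derrida's random energy model \cite{derrida}, with correlations given by the kernel of G\'al's GCD sums \cite{gal}. Section \ref{energy-sec} studies the coefficients that end up large, and Section \ref{noise-sec} studies the rest. The critical inequality of \cite{et} is essential there. We prove the proposition in Section \ref{barrier-sec}, Theorems \ref{main} and \ref{half} in Section \ref{main-sec}, and Theorem \ref{limit} in Section \ref{limit-sec}.

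\section{Preliminary lemmas}

Implied constants, and constants called $c$ or $C$, are absolute unless a dependence is indicated. Let $\mathcal C$ denote complex conjugation. By \cite[\S3]{hk},
$$\Lambda_k(f)=\int f^{[k]}\,d\mu^{[k]},\qquad f^{[k]}(\mathbf x):=\prod_{\omega\in\{0,1\}^k}\mathcal C^{|\omega|}f(x_\omega),$$
where $\mu^{[k+1]}$ is the relatively independent self-joining of $\mu^{[k]}$ over its $T$-invariant sets. The measure $\mu^{[k]}$ has the symmetries of the cube, and its coordinates are pairwise independent with law $\mu$. The Cauchy-Schwarz-Gowers inequality bounds $|\int\prod_\omega\mathcal C^{|\omega|}f_\omega(x_\omega)\,d\mu^{[k]}|$ by $\prod_\omega\|f_\omega\|_{U^k}$. We have $\Lambda_2(f)=\sum_\xi|\hat f(\xi)|^4$, and from \cite{et} the critical inequality
\begin{equation}\label{critical}
\Lambda_k(f)\le\Big(\int_X|f|^{2^k/(k+1)}\,d\mu\Big)^{k+1}.
\end{equation}

Fix a translation-invariant mean $\E_h$ on $\Z$. Then $\Lambda_k(f)=\E_h\Lambda_{k-1}(\Delta_hf)$ and $\E_h\langle T^hf,g\rangle=\int f\int\overline g$. Also $\E_h|\langle T^h\phi^\perp,\phi^\perp\rangle|^2=0$, by Wiener's lemma. The \emph{derivative process} of a real function $\phi$, started at level $k$, is
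$$\phi_k:=\phi,\qquad\phi_{j-1}:=\partial_{h_j}\phi_j .$$
We use probabilistic language for the iterated mean $\E=\E_{h_k}\cdots\E_{h_1}$. It is only finitely additive. This is enough for the inequalities of Markov, Chebyshev and Doob, because our processes are bounded and have finitely many steps, and our series over $\hat Z$ converge uniformly. For Riemann integrable functions of finitely many of the $\xi(h_i\alpha)$, the points $h_i\alpha$ behave as independent uniform elements of $Z$.

\begin{lemma}[Separation]\label{sep}
Let $P$ be a polynomial and $\psi$ a trigonometric polynomial with at most $K$ frequencies. If $\|e(P+\psi)-1\|\le\eps<(K+1)^{-1/2}$, then $P$ is constant and $\|\psi\|\le\eps$.
\end{lemma}

\begin{proof}
In a totally ergodic system, $\int e(Q)=0$ for every non-constant polynomial $Q$ \cite{abramov}. Since $e(P)$ is not orthogonal to the Kronecker factor, $P$ differs from some $\xi\in\hat Z$ by a constant. We may therefore work on a torus. Let $z(t)$ be a one-parameter subgroup, with $\xi(z(t))=\lambda t$, and set
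$$q_t:=\lambda t+\psi(\cdot+z(t))-\psi .$$
Then $\|e(q_t)-1\|\le2\eps$. Whenever $\|q_t\|_\infty\le1/2$, this gives $\|q_t\|\le\eps/2$, and hence $\|q_t\|_\infty<1/2$. By continuity, $\|q_t\|\le\eps/2$ for all $t$. So $\lambda=0$ for every subgroup, which means $\xi=0$. Averaging over all translations gives $\|\psi\|\le\eps/2$.
\end{proof}

\begin{lemma}[Large phases]\label{vdc}
Fix $K,m\geq1$. Then $\|e(\psi)\|_{U^m}\to0$ as $\|\psi\|\to\infty$, uniformly over all systems and all trigonometric polynomials with at most $K$ frequencies.
\end{lemma}

\begin{proof}
After $m-1$ random derivatives, the largest coefficient of $\psi$ still tends to infinity in probability. So we may take $m=1$ and work on a torus. Along a subsequence, write $\psi=\psi'+\psi''$, where every coefficient of $\psi'$ tends to infinity and those of $\psi''$ are bounded. The Fourier coefficients of $e(\psi'')$ are bounded in $\ell^1$. It therefore suffices to show that $\int e(\psi'+\xi)\to0$ uniformly in $\xi$.

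Choose a one-parameter subgroup $z(t)$ along which the fastest frequency of $\psi'$ has speed $1$. Let $q$ be the second derivative of $\psi'$ along it. Then $R:=\|q\|\to\infty$, and the third derivative is $O_K(R)$. For $|t|\le R^{-2/5}$, the phase at $z+z(t)$ is within $O_K(R^{-1/5})$ of a quadratic in $t$ with leading coefficient $q(z)/2$. So the average over these $t$ is $O_K(R^{-1/20})$, unless $|q(z)|\le R^{9/10}$.

The exceptional $z$ have measure $o(1)$. Indeed, Nazarov \cite{nazarov} proved that $\sum|\hat q|\le(C/|E|)^{K-1}\sup_E|q|$ for $K$-term trigonometric sums $q$ and measurable sets $E$ on the circle. We apply this on each coset of a circle subgroup that separates the frequencies.
\end{proof}

\begin{lemma}[Changing one vertex]\label{vertex}
Let $|g|=|\theta|=1$ and $m\geq1$.
\begin{enumerate}
\item We have $\Lambda_m(g)\,|\langle\theta,g\rangle|\le\|\theta\|_{U^m}+2^{(1-m)/2}$.
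\item If $g=b+L+Q$, where $b$ is constant and $L,Q$ are bounded with mean zero, then
$$\big|\Lambda_m(\theta g)-|b|^{2^m}\Lambda_m(\theta)\big|\le2^m\|\theta L\|_{U^m}+\big(2^{m/2}+2^m\|g-1\|\big)\|Q\| .$$
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), let $v$ be the average of $(\theta\overline g)(x_\omega)$ over the $2^{m-1}$ even vertices. The Cauchy-Schwarz-Gowers inequality gives $|\int g^{[m]}v\,d\mu^{[m]}|\le\|\theta\|_{U^m}$. By pairwise independence, $v$ has mean $\langle\theta,g\rangle$ and variance at most $2^{1-m}$. This proves (1).

For (2) we interpolate, as in Lindeberg's method. Let $g_t:=b+t(g-b)$ for $0\le t\le1$, so that $|g_t|\le1$ and $\|g_t-1\|\le\|g-1\|$. The derivative of $\Lambda_m(\theta g_t)$ is a sum of $2^m$ terms, in each of which one copy of $g_t$ is replaced by $L+Q$. Each term containing $L$ is at most $\|\theta L\|_{U^m}$. In a term containing $Q$, restore the missing factor $g_t$, at a cost of $\|g-1\|\|Q\|$. These terms then sum to
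$$\int(\theta g_t)^{[m]}\sum_\omega\mathcal C^{|\omega|}Q(x_\omega)\,d\mu^{[m]},$$
which is at most $2^{m/2}\|Q\|$ by pairwise independence.
\end{proof}

\section{The energy of a phase}\label{energy-sec}

Put $d(y):=|e(y)-1|$. Applying $\partial_h$ multiplies $|\hat\phi(\xi)|$ by $d(\xi(h\alpha))$. With $y_1,y_2,\dots$ independent and uniform in $\R/\Z$, define
$$\Phi_j(a):=\E\min\Big(1,\ a^2\prod_{i\le j}d(y_i)^2\Big).$$
We have $\Phi_j(a)\le2^ja^2$, with equality when $a\le2^{-j}$. Since $d\geq1$ on a set of measure $2/3$, we also have $\Phi_{j+1}\geq\frac23\Phi_j$. The \emph{energy} at level $j$ of a real $\phi\in L^2(X)$ is
$$\En_j(\phi):=\sum_{\xi\neq0}\Phi_j(|\hat\phi(\xi)|)+2^j\|\phi^\perp\|^2\le2^j\|\phi\|^2 .$$
The square root of the energy is subadditive, by Minkowski's inequality. Along the derivative process, $\En_j(\phi_j)$ is a martingale.

Let $\kappa(p):=\log\int_0^1d(y)^p\,dy$ for $0\le p\le2$. From the expansion
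\begin{equation}\label{logd}
\log d(y)=-\sum_{\ell\geq1}\frac{\cos2\pi\ell y}{\ell}
\end{equation}
we get $\kappa(0)=\kappa'(0)=0$ and $\kappa'(2)=1/2$. Also $\kappa(2)=\log2$ and $\kappa''\asymp1$. Let $B_j(a)$ be the minimum of $a^pe^{j\kappa(p)}$ over $p\in[0,2]$, and let $p_j(a)$ be the minimiser.

\begin{lemma}\label{cramer}
For large $j$ we have $\Phi_j(a)\gg e^{-p_j(a)\sqrt j}B_j(a)$. Moreover,
$$\Phi_j(a)\gg\begin{cases}2^ja^2&\text{if }a\le e^{-j/2},\\ a^{2/3}&\text{if }e^{-j/2}\le a\le1,\\ 1&\text{if }a\geq\frac12e^{-\sqrt j}.\end{cases}$$
\end{lemma}

\begin{proof}
Put $p=p_j(a)$ and $S=\log a+\sum_{i\le j}\log d(y_i)$. Following Cram\'er, give each $y_i$ the density $e^{-\kappa(p)}d^p$. Then $\Phi_j(a)/B_j(a)$ is the new expectation of $e^{-pS}\min(1,e^{2S})$. The new mean of $S$ is zero if $0<p<2$, non-negative if $p=0$, and non-positive if $p=2$. By the Berry-Esseen theorem, the events $0\le S\le\sqrt j$, $S\geq0$ and $S\le0$ have probability $\gg1$ in the respective cases. This proves the first claim. It also gives $\Phi_j\gg B_j$ when $p=2$, that is, when $a\le e^{-j/2}$.

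The function $\log B_j(a)$ is concave in $\log a$. Comparing the endpoints of $[e^{-j/2},1]$ gives $B_j(a)\geq a^{2-2\log2}$ on this interval, where also $p\ll\log(1/a)/j$. As $2-2\log2<2/3$, the second case follows. The third follows from the central limit theorem.
\end{proof}

Suppose that $\phi$ has mean zero and $\En_j(\phi)\le E$, with $j$ large. Split $\phi=\phi^\lrg+\phi^\med+\phi^\sml$. Here $\phi^\lrg$ carries the coefficients of size $>e^{-\sqrt j}$, and $\phi^\med$ carries those of size in $(e^{-j/2},e^{-\sqrt j}]$. By Lemma \ref{cramer},
\begin{equation}\label{split}
\phi^\lrg\text{ has }O(E)\text{ frequencies},\quad\|\phi^\med\|_\infty\ll Ee^{-\sqrt j/3},\quad\|\phi^\sml\|^2\ll E2^{-j}.
\end{equation}

\begin{lemma}[Concentration]\label{conc}
Let $E=\En_k(\phi)$, $0\le m\le k$ and $0<\eps<1$. Then
$$\Var\En_m(\phi_m)\le\eps E^2+O_\eps(E).$$
\end{lemma}

\begin{proof}
By the martingale property we may take $m=0$. The contribution of $\phi^\perp$ has variance zero, by Wiener's lemma. Put $Y_\xi:=\min(1,|\hat\phi_0(\xi)|^2)$ and $w_\xi:=\E Y_\xi$. If $\xi,\xi'$ satisfy no linear relation, then $Y_\xi,Y_{\xi'}$ are independent. Otherwise the values of $\xi,\xi'$ have the joint law of $(ay,\pm by)$, with $a,b$ coprime and positive and $y$ uniform. Call $H=\max(a,b)$ the height of the pair. We claim that for large $H$,
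\begin{equation}\label{pair}
\E Y_\xi Y_{\xi'}\le(w_\xi w_{\xi'})^{1/q},\qquad q:=1+CH^{-1/2}.
\end{equation}

Let $\mathcal F$ be the class of functions $V=v\circ d$, where $v\geq0$ is non-decreasing and $v(t)/t^2$ is non-increasing. Such a function satisfies $V\le6\int V$. Take $V,V'\in\mathcal F$ with mean $1$ and standard deviations $\sigma,\sigma'$, and suppose that $b=H$. The covariance of $V(ay)$ and $V'(by)$ is $\sum_{\ell\neq0}\hat V(b\ell)\hat{V'}(-a\ell)$. This is at most $\sigma'\|R\|_2$, where
$$R(y):=\frac1b\sum_{j=1}^b\big(V(y+j/b)-1\big).$$
The grids used in $R(y)$ and $R(y')$ interlace, and $V$ is monotone on each half of the circle. So $|R(y)-R(y')|$ is at most $4/b$ times the maximum of $|V-1|$ on the two grids. That maximum has mean square at most $2b\sigma^2$. Hence $\|R\|_2\le4\sigma b^{-1/2}$.

On the other hand, Taylor's theorem and $V\le6$ give $\|V\|_q\geq1+c(q-1)\sigma^2$ for $1\le q\le2$. Therefore
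$$\int_0^1V(ay)V'(by)\,dy\le\|V\|_q\|V'\|_q$$
for the $q$ in \eqref{pair}, if $C$ is large. In each of the $k$ directions, $Y_\xi$ is a function in $\mathcal F$. It stays so when we take $L^q$ norms in the other directions. Applying the last inequality $k$ times, and using $Y_\xi\le1$, we obtain \eqref{pair}.

Put $x=w_\xi w_{\xi'}$. For large $H$, either $x^{1/q}\le(1+\eps)x$, or $x\le\exp(-c\eps\sqrt H)$ and $x^{1/q}\le x^{3/4}$. For bounded $H$ we use the Cauchy-Schwarz inequality. In all cases
$$\E Y_\xi Y_{\xi'}\le(1+\eps)x+O_\eps(H^{-3})\sqrt x .$$
Each $\xi$ lies in at most $4H$ pairs of height $H$, so summing gives the lemma.
\end{proof}

The next lemma shows that the frequencies which end up with moderate coefficients are additively independent.

\begin{lemma}[No short relations]\label{dissoc}
Fix $r\geq2$ and $E,H,\gamma,\Gamma>0$. Let $\En_n(\phi)\le E$, and start the derivative process at level $n$. Consider the event that there are non-zero $\xi_1,\dots,\xi_r$, distinct up to sign, and integers $0<|n_i|\le H$, such that
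$$\sum_in_i\xi_i=0\qquad\text{and}\qquad\gamma\le|\hat\phi_0(\xi_i)|\le\Gamma\ \text{ for all }i.$$
Its probability tends to zero as $n\to\infty$, uniformly in $X$ and $\phi$.
\end{lemma}

\begin{proof}
Fix the $n_i$ and put $\theta:=(r-1)/r$. We induct on $r$. We may then discard all tuples in which a proper subtuple satisfies a non-trivial relation with coefficients of size at most $H'$, for any fixed $H'$. (For $r=2$ there are none.) We claim that if $H'$ is large, the remaining tuples satisfy
\begin{equation}\label{defect}
D(p):=\theta\sum_i\kappa(p_i)-\log\int_Z\prod_id(\xi_i(z))^{\theta p_i}\,dz\gg_{r,H}|p|^2
\end{equation}
for all $p\in[0,2]^r$.

As $H'\to\infty$, the law of $(\xi_i(z))_i$ tends to Haar measure on the identity component of $\{y\in(\R/\Z)^r:\sum n_iy_i=0\}$. All the marginals are uniform, so $D$ converges in $C^2$, and $D(0)=0$, $\nabla D(0)=0$ throughout. It thus suffices to prove \eqref{defect} for the limiting law, under which any $r-1$ of the $y_i$ are independent.

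The Hessian of $D$ at $0$ is $\frac{\pi^2}{12}(\theta I-\theta^2\Sigma)$, where $\Sigma$ is the correlation matrix of the $\log d(y_i)$. If $r\geq3$ then $\Sigma=I$. If $r=2$, its off-diagonal entry lies in $[0,1/2]$, by \eqref{logd}. So the Hessian is positive definite. Next put $V_i=d(y_i)^{p_i}$. H\"older's inequality, applied to
$$\prod_iV_i^\theta=\prod_i\Big(\prod_{j\neq i}V_j\Big)^{1/r},$$
gives $D(p)\geq0$. Equality would make the $V_i$ proportional. For $p\neq0$ this is impossible, since no two of the $\log d(y_i)$ are perfectly correlated. This proves \eqref{defect}.

Write $a_\xi=|\hat\phi(\xi)|$, $p_\xi=p_n(a_\xi)$ and $w_\xi=\Phi_n(a_\xi)$. Let $M$ be a large constant. If $p_\xi\le M/\sqrt n$, then $B_n(a_\xi)\geq e^{-CM^2}$, and so $w_\xi\gg_M1$ by Lemma \ref{cramer}. There are $O_{M,E}(1)$ such frequencies. By the Berry-Esseen theorem, each ends with a coefficient of size in $[\gamma,\Gamma]$ with probability $o(1)$. So we may discard them.

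For a remaining tuple, put $p=(p_{\xi_i})_i$. By Markov's inequality, \eqref{defect} and Lemma \ref{cramer}, the probability that all $r$ coefficients have size at least $\gamma$ is
$$\ll_{r,\gamma}\E\prod_i|\hat\phi_0(\xi_i)|^{\theta p_i}=e^{-nD(p)}\prod_iB_n(a_{\xi_i})^\theta\ll_re^{\sqrt{rn}\,|p|-c_{r,H}n|p|^2}\prod_iw_{\xi_i}^\theta .$$
Any $r-1$ of the $\xi_i$ determine the last one. So the same use of H\"older's inequality bounds the sum of $\prod_iw_{\xi_i}^\theta$ over all tuples by $E^{r-1}$. Since $|p|\sqrt n\geq M$, the total tends to zero as $M\to\infty$.
\end{proof}

\section{The small Fourier coefficients}\label{noise-sec}

We now show that a phase with no visible Fourier coefficients turns into Gowers-uniform noise when it is differentiated many times.

\begin{lemma}\label{uniform}
Fix $E,m$ and $s\geq2$. Let $V_n$ be real with mean zero, and suppose that
$$|V_n|\le4,\qquad\|V_n\|^2\le E2^{-n},\qquad\Lambda_2(V_n)\le E8^{-n}.$$
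Put $V_{j-1}:=T^{h_j}V_j\pm V_j$, with a fixed sign. Then $\|V_m\|_{U^s}\to0$ in probability as $n\to\infty$, uniformly in $X$ and $V_n$.
\end{lemma}

\begin{proof}
We induct on $s$, for all $m$ at once. For $s=2$ we have $\E\Lambda_2(V_m)=6^{n-m}\Lambda_2(V_n)\to0$. Let $s\geq3$. We first show that if $V$ is real and $\|V\|_{L^{2^{s+1}}}\le1$, then
\begin{equation}\label{onestep}
\E_h\Lambda_s(T^hV\pm V)\le(2s+2)\Lambda_s(V)+O_s(\|V\|_{U^{s-1}}).
\end{equation}
Expand the left side into terms $\pm\E_h\int\prod_\omega T^{a(\omega)h}V(x_\omega)\,d\mu^{[s]}$, one for each map $a:\{0,1\}^s\to\{0,1\}$. Exactly $2s+2$ of these maps are affine, and each contributes at most $\Lambda_s(V)$.

Any other $a$ has a non-zero alternating sum $\ell\in\{\pm1,\pm2\}$ on some two-dimensional face. Apply Cauchy-Schwarz in the $s-2$ transverse directions. This bounds the integral by the geometric mean of $2^{s-2}$ quantities in $[0,1]$, one for each parallel face. Let $W:=V^{[s-2]}$, and let $\nu$ range over the ergodic components of $\mu^{[s-2]}$. The quantity belonging to our face is
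$$I(h)=\int\sum_\lambda|\hat W_\nu(\lambda)|^4e(\ell h\lambda)\,d\nu ,$$
where $\lambda$ runs over the eigenvalues of $\nu$; see \cite[\S3]{hk}. Let $W'$ be the projection of $W$ to the $T^2$-invariant functions. The mean over $h$ keeps only terms with $2\lambda=0$, so
$$\E_hI(h)\le\|W'\|_4^4\le\|W'\|_2\|W'\|_6^3\le\|W'\|_2 .$$
The terms $\langle T^tW,W\rangle=\Lambda_{s-2}(\Delta_tV)$ are non-negative. Hence
$$\|W'\|_2^2=\E_t\langle T^{2t}W,W\rangle\le2\Lambda_{s-1}(V).$$
Jensen's inequality now gives \eqref{onestep}.

Put $N_j:=\int(V_j^2+V_j^{2^{s+1}})$. Since $V_j$ has mean zero, the binomial theorem gives $\E_{h_j}N_{j-1}\le2N_j+O_s(N_j^2)$. Let $R$ be large. As $\|V_{j-1}\|_{U^s}\le2\|V_j\|_{U^s}$, we may assume that $m$ is large in terms of $R$ and $s$. Let $\Omega_j$ be the event that $N_i\le R2^{-i}$ for all $i\geq j$. Stopping the process $2^jN_j$ when it first exceeds $R$, we find that $\Omega_m$ fails with probability $O_s(E/R)$.

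We have $2\le2^s/(s+1)\le2^{s+1}$. So on $\Omega_{m+l}$ the inequality \eqref{critical} gives
$$\Lambda_s(V_{m+l})\le N_{m+l}^{s+1}\le2^{-l(s+1)}.$$
Apply \eqref{onestep} $l$ times, and use the induction hypothesis for the error terms. This gives
$$\E\,1_{\Omega_m}\Lambda_s(V_m)\le\Big(\frac{2s+2}{2^{s+1}}\Big)^l+o_{n\to\infty}(1).$$
Since $2s+2<2^{s+1}$, and $l$ and $R$ are arbitrary, the lemma follows.
\end{proof}

\begin{lemma}[Linearisation]\label{linear}
Fix $E\geq1$, $m\geq2$ and $0<\eps,\beta<1$, and let $n$ be large in terms of these. Let $\zeta_n$ be real with mean zero, and suppose that
$$\|\zeta_n\|^2\le E2^{-n},\qquad\sup_\xi|\hat\zeta_n(\xi)|\le4^{-n}.$$
With probability $1-O(\eps)$, the derivative process satisfies $\|\zeta_m\|^2\le E\eps^{-1}2^{-m}$ and $e(\zeta_m)=b+L+Q$. Here $b$ is constant, $L$ and $Q$ are bounded with mean zero, and
$$\|L\|_{U^m}\le\beta,\qquad\|Q\|\ll E\eps^{-2}2^{-m}.$$
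\end{lemma}

\begin{proof}
Put $\eta_j:=e(\zeta_j)-1$, so that
$$\eta_{j-1}=T^{h_j}\eta_j+\overline{\eta_j}+(T^{h_j}\eta_j)\overline{\eta_j}.$$
Define $L_n:=\eta_n-\int\eta_n$ and $L_{j-1}:=T^{h_j}L_j+\overline{L_j}$. Let $Q_j:=\eta_j-\int\eta_j-L_j$.

We have $\Lambda_2(\zeta_n)\le16^{-n}E$ and $|\eta_n-2\pi i\zeta_n|\ll|\zeta_n|^{3/2}$. By \eqref{critical}, it follows that $\Lambda_2(L_n)\ll E^38^{-n}$. So Lemma \ref{uniform} applies to the real and imaginary parts of $L_j$, and gives $\|L_m\|_{U^m}\le\beta$ with probability $1-\eps$.

The process $2^j\|\zeta_j\|^2$ is a martingale. With probability $1-\eps$ it never exceeds $E/\eps$. Let $q_j^2$ be the expectation of $\|Q_j\|^2$ on the event that it has not done so by level $j$. We have
$$\E_h\|T^hQ_j+\overline{Q_j}\|^2=2\|Q_j\|^2,\qquad\E_h\|(T^h\eta_j)\overline{\eta_j}\|^2=\|\eta_j\|^4 .$$
Hence $q_{j-1}\le\sqrt2\,q_j+O(E\eps^{-1}2^{-j})$. As $q_n=0$, we get $q_m\ll E\eps^{-1}2^{-m}$, and Markov's inequality finishes the proof.
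\end{proof}

A real $\phi\in L^2(X)$ of mean zero is a \emph{lift} of $g$ if $g$ equals $e(\phi)$ times a unimodular constant. A lift may have spikes of integer height, which carry energy but are invisible in $g$. The next lemma removes them.

\begin{lemma}[Choice of lift]\label{lift}
Let $E\geq1$, let $k$ be large in terms of $E$, and let $g$ have a lift $\phi'$ with $\En_k(\phi')\le E$. Then $g$ has a lift $\phi$ with
$$\En_k(\phi)\ll E,\qquad\sup_\xi|\hat\phi(\xi)-\hat{\phi'}(\xi)|\ll E2^{-k},$$
and with the following property. Put $\rho_j:=\phi_j-\phi_j^\lrg$, using the splitting \eqref{split} at level $j$. If $m\le k$ is large in terms of $E$ and $\eps$, then with probability $1-O(\eps)$
\begin{equation}\label{nowrap}
\big\|(|\rho_m|-0.6)_+\big\|^2\le2^{-m}.
\end{equation}
\end{lemma}

\begin{proof}
Let $I$ be the nearest integer to $\phi'-\phi'^\lrg$, and put $\phi:=\phi'-I+\int I$. By \eqref{split} we have $|I|\ll|\phi'^\sml|$, so $\|I\|_1\le\|I\|^2\ll E2^{-k}$. This gives the first two claims. The function $\phi^\lrg-\phi'^\lrg$ has $O(E)$ coefficients, each $O(e^{-\sqrt k})$. Hence $|\rho_k|\le0.55$.

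Put $E':=CE/\eps$. With probability $1-\eps$, the martingale $\En_j(\phi_j)$ never exceeds $E'$. Let $\eps_j:=e^{-\sqrt j/4}$, and suppose that $j>m$ and $\En_j(\phi_j)\le E'$. Then $|\phi_j^\med|\le\eps_j$. The function $\rho_{j-1}-\partial_{h_j}\rho_j$ consists of the frequencies that enter or leave the large part in this step. By Lemma \ref{cramer} there are $O(E')$ of them, and each has coefficient $O(e^{-\sqrt j})$. So this function is also bounded by $\eps_j$.

Set $\theta_k:=0.55$ and $\theta_{j-1}:=\theta_j+3\eps_j$, so that $\theta_m\le0.6$. Put $s_j:=(|\rho_j|-\theta_j)_+$. At a point where $|\rho_j|$ or $|T^{h_j}\rho_j|$ is at most $2\eps_j$, we have $s_{j-1}\le\max(s_j,T^{h_j}s_j)$. At any other point, $|\phi_j^\sml|$ and $|T^{h_j}\phi_j^\sml|$ both exceed $\eps_j$, and
$$s_{j-1}\le4\eps_j^{-1}|\phi_j^\sml|\,|T^{h_j}\phi_j^\sml| .$$
It follows that
$$\E_{h_j}\|s_{j-1}\|^2\le2\|s_j\|^2+O(E'^2\eps_j^{-2}4^{-j}).$$
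Since $s_k=0$, the expectation of $2^m\|s_m\|^2$ on our event is $O(E'^2\sum_{j>m}\eps_j^{-2}2^{-j})$. This is less than $\eps$ for large $m$, and Markov's inequality gives \eqref{nowrap}.
\end{proof}

\section{Functions of large energy}\label{barrier-sec}

For unimodular $g$, let $\En_k^*(g)$ be the infimum of $\En_k(\phi)$ over all lifts $\phi$ of $g$. Its square root is subadditive under products, and $\En_k^*(g)\le2^k\|g-1\|^2$.

\begin{proposition}\label{barrier}
For every small $\eps>0$ there is an $E_0\geq1$ with the following property. Let $E\geq1$, let $k$ be large in terms of $\eps$ and $E$, and let $g$ have a lift $\phi'$ with $\En_k(\phi')\le E$.
\begin{enumerate}
\item If $\En_k^*(g)\geq E_0$, then $\Lambda_k(g)=O(\eps)$.
\item If $|\hat{\phi'}(\xi)|\geq1/k$ for some $\xi$, then $\Lambda_k(g)\le1/2+O(\eps)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\phi$ be the lift given by Lemma \ref{lift}, and put $E':=CE/\eps$. Let $m$ be large in terms of $E$ and $\eps$. We have
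$$\Lambda_k(g)=\E\Lambda_m(e(\phi_m)),\qquad0\le\Lambda_m(e(\phi_m))\le1 .$$
So we may discard $O(1)$ events of probability $O(\eps)$. In particular, we assume \eqref{nowrap}, and that $\En_j(\phi_j)\le E'$ for all $j$.

\emph{Step 1: splitting the phase.} Let $J:=\lceil E'6^m\eps^{-3}\rceil$. We choose levels $m<m_1<\dots<m_J$, depending only on $E$, $\eps$ and $m$. Given the earlier levels, put
$$K_i:=1+E'\sum_{l<i}8^{m_l},\qquad\gamma_i:=\eps2^{-m}/K_i .$$
By Lemma \ref{vdc}, choose $\Gamma_i\geq1$ so that $\|e(\psi)\|_{U^m}\le\eps$ whenever $\psi$ has at most $K_i$ frequencies and a coefficient of size $>\Gamma_i$. Then choose $m_i$ so large that Lemma \ref{linear} holds with $n=m_i$, with $E'$ in place of $E$, and with $\beta=\eps2^{-m}e^{-2\pi K_i\Gamma_i}$. Finally, take $k$ much larger than all these numbers.

Let $S_i$ be the set of $\xi$ with $|\hat\phi_{m_i}(\xi)|>4^{-m_i}$. It has at most $E'8^{m_i}$ elements. The sets $S_i\setminus\bigcup_{l<i}S_l$ are disjoint. So for some fixed $i$, the part of $\phi_m$ carried by this set has expected energy at most $\eps^36^{-m}$. Recall that $\Phi_m(a)\geq(2/3)^m\min(1,a^2)$. With probability $1-\eps$, this part therefore has norm at most $\eps2^{-m}$.

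Let $\sigma$ be the part of $\phi_m$ carried by $S_i$, and put $\zeta:=\phi_m-\sigma$. Let $\psi$ be the part of $\sigma$ carried by those frequencies in $\bigcup_{l<i}S_l$ whose coefficients have size at least $\gamma_i$. Then $\psi$ has at most $K_i$ frequencies, and $\|\sigma-\psi\|\le2\eps2^{-m}$. Hence
\begin{equation}\label{trim}
\Lambda_m(e(\phi_m))=\Lambda_m(e(\psi+\zeta))+O(\eps),\qquad\En_m(\sigma)\le\En_m(\psi)+1 .
\end{equation}
The function $\zeta$ is obtained by differentiating the part of $\phi_{m_i}$ that lies off $S_i$. That part satisfies the hypotheses of Lemma \ref{linear}. Conditioning on the directions above level $m_i$, we may assume the conclusions of that lemma for $\zeta$.

\emph{Step 2: a large coefficient.} Suppose that $\psi$ has a coefficient of size $>\Gamma_i$. Apply Lemma \ref{vertex}(1) to the functions $e(\psi+\zeta)$ and $\theta=e(\psi)$. Since $|\int e(\zeta)|\geq1/2$, we get $\Lambda_m(e(\phi_m))=O(\eps)$.

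This proves (2). Indeed, in that case $|\hat\phi(\xi)|\geq1/(2k)$. By the central limit theorem, $|\hat\phi_m(\xi)|>\Gamma_i$ with probability at least $1/2-\eps$. Such a $\xi$ must be a frequency of $\psi$, because the coefficients of $\zeta$ and of $\sigma-\psi$ are at most $2^{-m}$.

\emph{Step 3: moderate coefficients.} Now suppose that the non-zero coefficients of $\psi$ all have size in $[\gamma_i,\Gamma_i]$. The Fourier coefficients of $e(\psi)$ have $\ell^1$ norm at most $e^{2\pi K_i\Gamma_i}$. Multiplication by $e(\xi)$ preserves the $U^m$ seminorm, so $\|e(\psi)L\|_{U^m}\le\eps2^{-m}$. Lemma \ref{vertex}(2) gives
$$\Lambda_m(e(\psi+\zeta))=|b|^{2^m}\Lambda_m(e(\psi))+O(\eps),\qquad b=\int e(\zeta).$$
Since $\zeta$ has mean zero, $|b-1|\ll\|\zeta\|^2$. For large $m$ it follows that
$$|b|^{2^m}\le2\exp\big(-2^{m-1}\|e(\zeta)-1\|^2\big).$$

Apply Lemma \ref{dissoc} with $n=k-m$, noting that $\En_n(\phi)\le(3/2)^m\En_k(\phi)$. For any $H$ fixed before $k$, we may assume that the frequencies $\xi_1,\dots,\xi_r$ of $\psi$, taken up to sign, satisfy no non-trivial relation with coefficients of size at most $H$. As $H\to\infty$, the Haar measure of the image of $(\xi_1,\dots,\xi_r)$ tends to that of $(\R/\Z)^r$. The function $e(\psi)$ is pulled back from a compact family of continuous functions on this torus. So for large $H$, up to an error $\eps$, the quantity $\Lambda_m(e(\psi))$ is the product of the corresponding quantities for single frequencies.

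For a single frequency with a coefficient of size $a$, this quantity is non-negative and equals
$$\E J_0\Big(4\pi a\prod_{l\le m}d(y_l)\Big)\le1-c\,\Phi_m(a),$$
where $J_0$ is the Bessel function. We conclude that
\begin{equation}\label{decay}
\Lambda_m(e(\phi_m))\le2\exp\Big(-c\,\En_m(\psi)-2^{m-1}\|e(\zeta)-1\|^2\Big)+O(\eps).
\end{equation}

\emph{Step 4: comparison with the energy.} The coefficients of $\zeta$ are at most $2^{-m}<e^{-\sqrt m}$, so $\zeta=\rho_m-\sigma^\med-\sigma^\sml$. Put $v:=(|\rho_m|-0.6)_++|\sigma^\sml|$. By \eqref{split}, \eqref{nowrap} and \eqref{trim},
$$|\zeta|\le0.7+v,\qquad2^m\|v\|^2\ll1+\En_m(\psi).$$
Where $v\le0.1$ we have $|\zeta|\ll|e(\zeta)-1|$. Elsewhere $|\zeta|\le8v$. Therefore
$$\En_m(\phi_m)\le\En_m(\sigma)+2^m\|\zeta\|^2\ll1+\En_m(\psi)+2^m\|e(\zeta)-1\|^2,$$
with an absolute implied constant.

In case (1) we have $\En_k(\phi)\geq E_0$. If $E_0$ is large in terms of $\eps$, then Lemma \ref{conc} and Chebyshev's inequality give $\En_m(\phi_m)\geq E_0/2$ with probability $1-O(\eps)$. The right side of \eqref{decay} is then $O(\eps)$. Together with Step 2, this proves (1).
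\end{proof}

\section{The inverse theorem and the threshold}\label{main-sec}

We now prove Theorems \ref{main} and \ref{half}. We may assume that $k$ is large in terms of $\delta$.

\subsection{Reduction to a nilsystem}

By the structure theorem of \cite{hk}, $X$ has a factor that is a $(k-1)$-step nilsystem, such that the conditional expectation $f_1$ of $f$ satisfies $\Lambda_k(f_1)\geq(1-1/k)\delta$. By \eqref{critical},
$$\|f_1\|^2\geq(\delta/2)^{1/(k+1)}=1-O_\delta(1/k).$$
So $\|f-f_1\|=O_\delta(k^{-1/2})$. Write $f_1$ as the average of two unimodular functions on the factor. Both lie within $O_\delta(k^{-1/2})$ of $f_1$, and one has seminorm at least that of $f_1$. After decreasing $\delta$ slightly (keeping it above $1/2$ if it was), we may therefore assume that $|f|=1$ and that $X=G/\Gamma$ is a $(k-1)$-step nilsystem with $Tx=\tau x$.

We take $G$ to be generated by $\tau$ and its identity component $H$. We use three standard facts from \cite{hk-book}.
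\begin{itemize}
\item By total ergodicity $X$ is connected, so $H$ acts transitively on $X$.
\item The Kronecker factor is $G/[G,G]\Gamma$. Thus $e(\xi)\circ u=\chi_\xi(u)e(\xi)$ for $u\in H$, where $\chi_\xi$ is a character of $H$, which is onto the unit circle when $\xi\neq0$.
\item The measure $\mu^{[k]}$ is preserved when an element of $G$ is applied to all the coordinates of a face of codimension one.
\end{itemize}
The last fact implies that the diagonal action of $H$ preserves $\mu^{[k-1]}$ and fixes every $T$-invariant function in $L^2(\mu^{[k-1]})$.

For $u\in H$ put
$$f_u:=(f\circ u)\overline f,\qquad F(u):=\Lambda_{k-1}(f_u),\qquad N(u):=\En_{k-1}^*(f_u)^{1/2}.$$
We have $F(u)=\langle f^{[k-1]}\circ u,f^{[k-1]}\rangle$. The $T$-invariant part of $f^{[k-1]}$ has squared norm $\Lambda_k(f)$. Hence
\begin{equation}\label{posdef}
F-\Lambda_k(f)\text{ is a continuous positive definite function on }H.
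\end{equation}
The energy is invariant under $H$, and $f_{uv}=(f_u\circ v)f_v$. So $N(uv)\le N(u)+N(v)$ and $N(u^{-1})=N(u)$. Since $N(u)\le2^{k/2}\|f_u-1\|$, the function $N$ is continuous and vanishes at the identity.

\subsection{The continuity argument}

By Proposition \ref{barrier}(1), there is an $N_0=N_0(\delta)$ such that, with $N_1:=10N_0/\delta$ and $k$ large,
\begin{equation}\label{gap}
N_0\le N(u)\le N_1\quad\Longrightarrow\quad F(u)\le\delta/2 .
\end{equation}
We claim that $N<N_1$ on all of $H$. Every element of $H$ lies on a one-parameter subgroup, so we may regard $N$ and $F$ as functions on $\R$. Suppose that $t_*>0$ is the first time at which $N$ reaches $N_1$.

By \eqref{posdef}, the average of $F(s-s')$ over $s,s'\in[0,t_*]$ is at least $\delta$. By \eqref{gap}, there is thus an $s'$ for which the set
$$A:=\{s\in[0,t_*]:N(s-s')<N_0\}$$
has measure at least $\delta t_*/2$. For each integer $0\le i\le5/\delta$, choose $t_i\in[0,t_*]$ with $N(t_i)=2iN_0$. By subadditivity the translates $A+t_i$ are disjoint. They lie in $[0,2t_*]$, so there are at most $4/\delta$ of them. This contradiction proves the claim.

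So each $f_u$ has a lift $\phi_u$ of energy at most $N_1^2$. Put $\psi_u:=\phi_u^\lrg$. By \eqref{split}, $\psi_u$ has at most $M=O_\delta(1)$ frequencies, and $f_u$ is within $\eta:=e^{-\sqrt k/4}$ of a unimodular multiple of $e(\psi_u)$.

\subsection{Integration}

Lemma \ref{sep} gives $\|\psi_{uv}-\psi_u\circ v-\psi_v\|\le3\eta$. Writing $b_\xi(u):=\hat\psi_u(\xi)$, this says that
\begin{equation}\label{cocycle}
\sum_{\xi\neq0}\big|b_\xi(uv)-b_\xi(u)\chi_\xi(v)-b_\xi(v)\big|^2\le9\eta^2 .
\end{equation}
As in \cite{et}, we average this approximate cocycle equation.

First we check that each $b_\xi$ is bounded. Let $H_i$ be the lower central series of $H$, and suppose that $b_\xi$ is bounded on $H_{i+1}$. Fix $v$ with $\chi_\xi(v)=-1$. For $u\in H_i$ we have $uv=vuw$ with $w\in H_{i+1}$. By \eqref{cocycle}, $b_\xi(uv)$ differs from $-b_\xi(u)$ by a bounded amount, while $b_\xi(vuw)$ differs from $b_\xi(u)$ by a bounded amount. So $b_\xi$ is bounded on $H_i$, and by downward induction on $H$.

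Let $\E_u$ be an invariant mean on the nilpotent group $H$, and put $c_\xi:=-\E_ub_\xi(u)$. Averaging \eqref{cocycle} over $u$ gives
\begin{equation}\label{cobound}
\sum_{\xi\neq0}\big|c_\xi(\chi_\xi(v)-1)-b_\xi(v)\big|^2\le9\eta^2\qquad\text{for all }v\in H.
\end{equation}
Let $S$ be the set of $\xi$ for which $\{v:b_\xi(v)\neq0\}$ has mean at least $1/10$. Then $|S|\le10M$. We have $\E_v|\chi_\xi(v)-1|^2=2$ for $\xi\neq0$. So averaging \eqref{cobound} over $v$ gives $\sum_{\xi\notin S}|c_\xi|^2\le9\eta^2$. Define
$$\psi:=\sum_{\xi\in S}c_\xi e(\xi).$$
Then $\|\psi_v-(\psi\circ v-\psi)\|=O(\eta)$ for all $v$. It follows that $f':=fe(-\psi)$ is, for every $v\in H$, within $O(\eta)$ of a unimodular multiple of $f'\circ v$.

The orthogonal projection onto $f'$ is thus moved by $O(\eta)$, in Hilbert-Schmidt norm, under conjugation by $H$. The element of least norm in the closed convex hull of its orbit is self-adjoint, commutes with $H$, and lies within $O(\eta)$ of the projection. Its top eigenvalue is simple. We obtain a unit vector $f''$ with
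$$\|f''-f'\|=O(\eta),\qquad f''\circ u=\chi(u)f''\quad(u\in H)$$
for some character $\chi$ of $H$. By transitivity $|f''|=1$, so $f''=e(P)$ for some $P$.

The function $\Delta_1f''$ is an eigenfunction of $H$ with character $u\mapsto\chi([\tau,u])$. Since $G$ is $(k-1)$-step nilpotent, $\Delta_1^{k-1}f''$ is $H$-invariant, hence constant. So $P$ is a polynomial of degree $\le k-1$. This proves Theorem \ref{main}.

\subsection{The threshold}

Let $\delta>1/2$, and suppose that $|c_\xi|\geq k^{-1/2}$ for some $\xi$. The set of $v$ with $|\chi_\xi(v)-1|\le2k^{-1/2}$ has mean $O(k^{-1/2})$. For all other $v$, \eqref{cobound} gives $|\hat\phi_v(\xi)|\geq1/(k-1)$. Proposition \ref{barrier}(2) then gives $F(v)\le1/2+o(1)$ as $k\to\infty$. But $\E_vF(v)\geq\delta$ by \eqref{posdef}, which is a contradiction for large $k$.

Hence $\|\psi\|=O_\delta(k^{-1/2})$, and $\psi$ can be dropped. The failure for $\delta<1/2$ follows from Example \ref{cosine}, which we justify next. This completes the proof of Theorem \ref{half}.

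\section{The limit formula}\label{limit-sec}

We finish by proving Theorem \ref{limit}. First let $f=e(P+\psi)$, and let $\psi_0$ be the result of applying $k$ random derivatives to $\psi$. When $k$ exceeds the degree of $P$, we have $\Lambda_k(f)=\E\int e(\psi_0)$. For each frequency $\xi$ of $\psi$,
$$\log|\hat\psi_0(\xi)|=\log|\hat\psi(\xi)|+\sum_{i\le k}\log d(\xi(h_i\alpha)).$$
By \eqref{logd}, the summands have mean zero and variance $\pi^2/12$. The summands for $\xi$ and $\xi'$ have correlation $1/(ab)$ if $b\xi=\pm a\xi'$ with $a,b$ coprime and positive. They are independent if there is no such relation. By the central limit theorem, the vector
$$\Big(\frac{\sqrt{12}}{\pi\sqrt k}\log|\hat\psi_0(\xi)|\Big)_\xi$$
converges in law to $(W_\xi)_\xi$.

So with probability $1-o(1)$, one of two things happens. Either every coefficient of $\psi_0$ is at most $e^{-k^{1/3}}$ in size, and then $\int e(\psi_0)=1+o(1)$. Or some coefficient is at least $e^{k^{1/3}}$ in size, and then $\int e(\psi_0)=o(1)$ by Lemma \ref{vdc}. This gives the stated formula. The limit is positive by Slepian's inequality, since the covariances are non-negative.

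The same argument works if the coefficients of $\psi$ depend on $k$, provided that their logarithms are $o(\sqrt k)$ in size. This covers the case $A=k$ of Example \ref{cosine}. On a rotation every polynomial is affine, by the proof of Lemma \ref{sep}. So the correlations in that example are Bessel coefficients $J_n(2\pi k)$, which tend to zero uniformly in $n$.

Conversely, suppose that $\limsup_k\Lambda_k(f)>0$. By Theorem \ref{main}, $f$ is the $L^2$ limit of a sequence $e(P^{(i)}+\psi^{(i)})$, where the $\psi^{(i)}$ have a bounded number of frequencies. Apply Lemma \ref{sep} to the quotient of two late terms. It shows that the $P^{(i)}$ eventually differ only by constants, and that the $\psi^{(i)}$ form a Cauchy sequence in $L^2$. Their limit $\psi$ has finitely many frequencies, and $f=e(P+\psi)$ for a polynomial $P$. For every other $f$ we have $\Lambda_k(f)\to0$, and Theorem \ref{limit} is proved.

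\end{document}
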